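# A short proof of the spectral estimation rates for diffusions with random sampling times

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chorowski and Trabs obtained convergence rates for spectral estimators of the volatility and the drift of a reflected diffusion sampled at random times. We give a short and elementary proof of their main theorem. On every sample, the losses of both estimators are bounded in terms of one random variable, whose second moment follows from one variance inequality. The same bound yields their adaptation theorem under weaker assumptions.

**MSC2020 subject classification:** Primary 62M05; Secondary 60J60, 62G05, 62M15.

## 1 Introduction

When the time between observations of a diffusion does not tend to zero, the increments no longer reveal the coefficients directly. Hansen, Scheinkman and Touzi [HST] showed that the coefficients can instead be read off from the invariant density and one eigenpair of the generator. For equidistant observations of a reflected diffusion, Gobet, Hoffmann and Reiß [GHR] built minimax optimal estimators on this identity. Chorowski and Trabs [CT] extended the method to random sampling times with an unknown law. Their main result, [CT, Theorem 7], gives the rates $N^{-s/(2s+3)}$ for the volatility and $N^{-(s-1)/(2s+3)}$ for the drift.

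Their proof reaches the empirical eigenpair in two stages. The true eigenpair is first compared with that of a projected operator, by a contour integral. The projected eigenpair is then compared with the empirical one, by an a posteriori bound and a Weyl theorem for matrix pairs. Empirical process theory controls the inverse of an estimated Laplace transform, and seven events of high probability carry the estimates to the final quotients. The low-frequency analysis of Chorowski [C] follows the same plan. The two stages also appear in the study of the same eigenvalue problem by Webber et al. [W].

Our proof makes three changes.

1. There is no projected eigenproblem. We insert the ordinary $L^2$-projection of the true eigenfunction into the empirical problem and expand it in the empirical eigenbasis. This treats bias and stochastic error together.
2. The empirical Laplace transform is inverted by monotonicity, which requires only two sample means.
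3. A bounded function that is Lipschitz near a point satisfies a Lipschitz bound between that point and every other point. This gives a loss inequality valid on all samples, so no exceptional probabilities have to be estimated.

We also prove the uniform spectral estimates that [CT] take from [GHR]. No lemma of either paper is assumed.

Several ingredients are borrowed. Residual bounds for eigenvectors are classical, see Davis and Kahan [DK]. Their use in this problem is due to [CT], as is the observation that truncation can replace a lower bound on the estimated derivative. Our variance inequality is the usual spectral gap argument, as in [GHR, Lemma 6.2] and [CT, Lemma 10]. The spectral estimates combine a known monotonicity argument (see [Se, Lemma 3]), Hoeffding's covariance kernel (see [SW]) and Doeblin's minorization. For adaptation we use a forward and backward martingale decomposition in the spirit of Lyons and Zheng [LZ].

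Sections 2 and 3 describe the model and the estimators. Section 4 states the main theorem and a complementary lower bound, and Section 5 treats adaptation. The whole proof of the main theorem is in Section 6. Sections 7 and 8 prove the two complements.

## 2 The model

Let $X$ be the stationary diffusion on $[0,1]$ with drift $b$, volatility $\sigma$ and instantaneous reflection at both endpoints. We observe times $0=\tau_0<\dots<\tau_N$ and positions $Y_n=X_{\tau_n}$.

**Assumption 1.** The distances $\Delta_n=\tau_n-\tau_{n-1}$, $n\ge1$, are strictly positive, i.i.d. and independent of $X$. Their law belongs to $\Gamma=\{\gamma:\gamma(I)\ge\alpha\}$, where the compact interval $I\subset(0,\infty)$ and $\alpha\in(0,1]$ are fixed.

**Assumption 2.** For some $s>1$ and $d,D>0$, the pair $(\sigma,b)$ belongs to
$$\Theta_s=\big\{(\sigma,b):\ b\text{ bounded},\ \|\sigma^2\|_{H^s}\le D,\ \|b\|_{H^{s-1}}\le D,\ \inf\sigma\ge d\big\}.$$

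We write $\|\cdot\|$ for the norm of $L^2([0,1])$ and $|\cdot|$ for the Euclidean norm of a vector or of the entries of a matrix. As in [CT], the Sobolev norms are normalized so that $\sigma^2\le D$ and $\|b\|\le D$ on $\Theta_s$. The loss is measured on a fixed compact interval $K\subset(0,1)$.

Constants, including those implied by $\lesssim$ and $\sim$, depend only on $d,D,I,\alpha,K$ and the basis chosen below. Those implied by $\lesssim_s$ may also depend on $s$.

We recall the standard description of $X$. Its invariant density $\mu$ and its generator $L$ are given by
$$S(x)=C_0\exp\Big(\int_0^x\frac{2b}{\sigma^2}\Big),\qquad \mu=\frac{2S}{\sigma^2},\qquad Lf=\tfrac12\sigma^2f''+bf'=\frac{(Sf')'}{\mu},\tag{1}$$
where $C_0$ normalizes $\mu$. In particular $S\sim1$ and $\mu\sim1$. On the domain $\{f\in H^2:f'(0)=f'(1)=0\}$, the operator $-L$ is self-adjoint in $L^2(\mu)$ with compact resolvent. Its quadratic form is $\int Sf'^2$, $f\in H^1$. Let $0=\lambda_0<\lambda_1\le\lambda_2\le\dots$ be its eigenvalues, with $L^2(\mu)$-orthonormal eigenfunctions $u_0=1,u_1,u_2,\dots$

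## 3 Estimation method

### 3.1 Spectral identification

The positions $(Y_n)$ form a stationary reversible Markov chain with transition operator $R=\int e^{tL}\gamma(dt)$. Hence
$$Ru_j=\kappa_ju_j,\qquad \kappa_j=\mathcal L(\lambda_j),\qquad \mathcal L(y)=\int e^{-ty}\gamma(dt).$$
We abbreviate $(u,\lambda,\kappa)=(u_1,\lambda_1,\kappa_1)$. The equation $Lu=-\lambda u$, in integrated and in original form, gives
$$\sigma^2u'\mu=p,\quad\text{where } p(x)=-2\lambda\int_0^xu\mu,\qquad\text{and}\qquad bu'=-\lambda u-\tfrac12\sigma^2u''.\tag{2}$$
The next lemma, proved in Section 6.1, contains all we need to know about these objects.

**Lemma 3.** For a suitable sign of $u$, the following hold uniformly on $\Theta_s\times\Gamma$.

1. $\lambda\sim1$, $\ u'(x)\sim x(1-x)$ and $\|u\|_{H^2}\lesssim1$.
2. $\min\{\kappa,\,1-\kappa,\,\kappa-\kappa_2\}\gtrsim1$.
3. $\|\mu\|_{H^s}+\|u\|_{H^{s+1}}\lesssim_s1$.

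### 3.2 Construction of the estimators

Fix a level $J$ and put $m=2^J$. Let $V=V_J$ be a finite-dimensional space containing the constants, with $L^2$-orthonormal basis $\Psi=(\psi_i)_i$ and $L^2$-orthogonal projection $\pi$. We only use that, for $j\in\{0,1,2\}$ and $j\le t\le s+1$,
$$\|f-\pi f\|_{H^j}\lesssim_s m^{j-t}\|f\|_{H^t},\qquad \|h\|_{H^j}\lesssim m^j\|h\|\ \ (h\in V),\qquad \sup_x|\Psi(x)|^2\lesssim m.\tag{3}$$
The regular wavelet spaces of [CT] have these properties, and all of them are used there as well.

Define the density estimator $\hat\mu=\sum_i\big(\frac1{N+1}\sum_{n=0}^N\psi_i(Y_n)\big)\psi_i$ and the symmetric forms
$$\hat g(f,h)=\frac1{2N}\sum_{n=1}^N\big[f(Y_{n-1})h(Y_{n-1})+f(Y_n)h(Y_n)\big],$$
$$\hat r(f,h)=\frac1{2N}\sum_{n=1}^N\big[f(Y_{n-1})h(Y_n)+f(Y_n)h(Y_{n-1})\big].$$
Their matrices in the basis $\Psi$ are $\hat G$ and $\hat R$. If $\hat g$ is positive definite on $V$, then $V$ has a $\hat g$-orthonormal basis $(e_j)$ with
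$$\hat r(e_j,h)=\hat\kappa_j\,\hat g(e_j,h)\quad(h\in V),\qquad 1=\hat\kappa_0\ge\hat\kappa_1\ge\dots$$
Here $\hat\kappa_0=1$ because $(\hat g-\hat r)(f,f)=\frac1{2N}\sum_n(f(Y_n)-f(Y_{n-1}))^2$ is nonnegative and vanishes on constants.

Let $\hat\kappa$ be the largest eigenvalue below $1$ and $\hat u$ a corresponding eigenfunction. If there is none, or if $\hat G$ is singular, put $\hat\kappa=0$ and $\hat u=1$. Let $\hat\gamma$ be the empirical law of $\Delta_1,\dots,\Delta_N$ and $\hat{\mathcal L}$ its Laplace transform. Put $\hat\lambda=\hat{\mathcal L}^{-1}(\hat\kappa)$ if $\hat\kappa>0$, and $\hat\lambda=0$ otherwise. With $\hat p(x)=-2\hat\lambda\int_0^x\hat u\hat\mu$, the estimators of [CT] are
$$\hat\sigma_J^2=\frac{\hat p}{\hat u'\hat\mu}\wedge D,\qquad \tilde b_J=\frac{-\hat\lambda\hat u-\frac12\hat\sigma_J^2\hat u''}{\hat u'},\qquad \hat b_J=\tilde b_J\,\mathbf 1\{\|\tilde b_J\|_{L^2(K)}\le2D\}.\tag{4}$$
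Where the first quotient is negative or undefined, $\hat\sigma_J^2$ may take any measurably chosen value in $[0,D]$. If $\tilde b_J$ is not an element of $L^2(K)$, then $\hat b_J=0$. The estimators do not depend on the sign or normalization of $\hat u$.

**Remark 4.** We have made explicit two conventions on which the proof in [CT] also relies. Their formula for $\hat\sigma_J^2$ displays only the upper truncation, but their proof uses that $\hat\sigma_J^2$ is bounded. Without a lower truncation, a zero of $\hat u'$ can make the loss infinite. Likewise, their comparison of $\hat b_J$ with $\tilde b_J$ requires the norm in the cutoff to be taken over the loss interval.

## 4 Minimax convergence rates

The main result is [CT, Theorem 7], which we state for every level $J$.

**Theorem 5.** Under Assumptions 1 and 2, for all $N$ and $J$,
$$\sup_{\Theta_s\times\Gamma}\mathbb E\|\hat\sigma_J^2-\sigma^2\|_{L^2(K)}^2\lesssim_s2^{-2Js}+\frac{2^{3J}}N,\qquad \sup_{\Theta_s\times\Gamma}\mathbb E\|\hat b_J-b\|_{L^2(K)}^2\lesssim_s2^{-2J(s-1)}+\frac{2^{5J}}N.$$
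For $2^J\sim N^{1/(2s+3)}$ these bounds are of order $N^{-2s/(2s+3)}$ and $N^{-2(s-1)/(2s+3)}$.

To describe the proof, let $w=\pi u$. For a bounded function $f$ define the residual vector $\varrho(f)=\big((\hat r-\kappa\hat g)(f,\psi_i)\big)_i$, that is,
$$\varrho(f)=\frac1{2N}\sum_{n=1}^N\Big[\Psi(Y_{n-1})\big(f(Y_n)-\kappa f(Y_{n-1})\big)+\Psi(Y_n)\big(f(Y_{n-1})-\kappa f(Y_n)\big)\Big].\tag{5}$$
We collect all errors in the variable
$$Z=m|\varrho(w)|+\beta+\eta+\zeta+\|\hat\mu-\pi\mu\|,\tag{6}$$
where
$$\begin{aligned}\beta&=\|u-w\|_{H^1}+\|\mu-\pi\mu\|+m^{-1}\big(\|u-w\|_{H^2}+\|\mu-\pi\mu\|_{H^1}\big),\\ \eta&=|\hat G-\mathbb E\hat G|+|\hat R-\mathbb E\hat R|,\\ \zeta&=|\hat{\mathcal L}(\lambda)-\kappa|+|\hat\gamma(I)-\gamma(I)|.\end{aligned}$$
Theorem 5 follows at once from the moment bound
$$\mathbb EZ^2\lesssim_s m^{-2s}+m^3/N\tag{7}$$
and from the following inequalities, which hold on every sample:
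$$\|\hat\sigma_J^2-\sigma^2\|_{L^2(K)}\lesssim Z,\qquad \|\hat b_J-b\|_{L^2(K)}\lesssim mZ.\tag{8}$$

As a complement we give the lower bound of [CT, Theorem 8], in the form established by the proof there.

**Theorem 6.** Let $\gamma\in\Gamma$ have a bounded density on some interval $[0,t_0]$. Suppose that some constant $\sigma_0>d$ satisfies $\|\sigma_0^2\|_{H^s}<D$. Then there is $c>0$, depending also on $s,\gamma,\sigma_0$, such that for large $N$
$$\inf_{\bar\sigma^2}\sup_{\Theta_s}\mathbb E\|\bar\sigma^2-\sigma^2\|^2_{L^2(K)}\ge cN^{-\frac{2s}{2s+3}},\qquad \inf_{\bar b}\sup_{\Theta_s}\mathbb E\|\bar b-b\|^2_{L^2(K)}\ge cN^{-\frac{2(s-1)}{2s+3}}.$$
The infima run over all measurable functions of $(Y_0,\dots,Y_N)$, which may depend on $\gamma$.

Like the proof in [CT], ours bounds the divergence between laws of the positions. We claim no lower bound for estimators that also use the individual sampling times. The rates of Theorem 6 are attained within its class, since the proof of Theorem 5 applies with $\gamma$ in place of $\hat\gamma$.

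## 5 Adaptive estimation

The level in Theorem 5 depends on $s$. In [CT] it is selected by Lepski's method [L], as follows. Put $\ell=\log\log N$. Let $\mathcal J_N$ consist of the integers between $J_{\min}$ and $J_{\max}$, where $2^{J_{\min}}\sim\log N$ and $2^{J_{\max}}\sim N/(\ell\log^2N)$. With $t_J=\Lambda(2^{3J}\ell/N)^{1/2}$, let
$$\hat J=\min\big\{J\in\mathcal J_N:\ \|\hat\sigma_{J'}^2-\hat\sigma_J^2\|_{L^2(K)}\le t_{J'}\text{ for all }J'\in\mathcal J_N,\ J'\ge J\big\}.$$

**Theorem 7.** Let $\Lambda$ exceed a suitable constant, which does not depend on $s$. For every $s>1$ and $\varepsilon>0$ there is $C$ such that, for all large $N$,
$$\sup_{\Theta_s\times\Gamma}\mathbb P\Big(\|\hat\sigma_{\hat J}^2-\sigma^2\|_{L^2(K)}^2>C\Big(\frac{\log\log N}N\Big)^{2s/(2s+3)}\Big)<\varepsilon.$$

This is [CT, Theorem 9] without its conditions $s>5/2$ and $\mathbb E\Delta_1^{-1/2}\le D$. There they provide bounds on transition densities for a Markov chain concentration inequality. We need concentration only for $\varrho(u)$, which is a sum of two martingales.

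## 6 Proofs of the upper bounds

### 6.1 Spectral properties

*Proof of Lemma 3.* **Part 1.** The eigenvalue $\lambda$ is the minimum, over nonconstant $f\in H^1$, of
$$\frac{\int Sf'^2}{\frac12\iint(f(x)-f(y))^2\mu(x)\mu(y)\,dx\,dy}.$$
Comparison with the case $S=\mu=1$ gives $\lambda\sim1$. Replacing $f$ by $\int_0^x|f'|$ does not increase the quotient, and centred minimizers are eigenfunctions. So we may take $u'\ge0$.

Let $F(x)=\int_0^x\mu$ and $\theta=F(1-F)\sim x(1-x)$. The symmetric kernel
$$k(x,y)=\operatorname{Cov}_\mu(\mathbf 1_{(x,1]},\mathbf 1_{(y,1]})=F(x\wedge y)\big(1-F(x\vee y)\big)$$
satisfies $\theta(x)\theta(y)\le k(x,y)\le\theta(x)$. For $j\ge1$, the function $u_j=u_j(0)+\int_0^1\mathbf 1_{(y,1]}u_j'(y)\,dy$ is centred. Integrating its eigenvalue equation over $[x,1]$ therefore gives
$$S(x)u_j'(x)=\lambda_j\int_x^1u_j\mu=\lambda_j\int_0^1k(x,y)u_j'(y)\,dy.\tag{9}$$
Since $\int Su'^2=\lambda\sim1$, the upper bound on $k$ yields $u'\lesssim\theta$. The lower bound then yields $u'\gtrsim\theta\int\theta u'\gtrsim\theta\int u'^2\gtrsim\theta$. Finally, (2) gives $\|u''\|\lesssim\|u\|+\|b\|\|u'\|_\infty\lesssim1$.

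**Part 2.** Put $\varphi=Su'\sim\theta$. For some $c\gtrsim1$, the kernel $k_0(x,y)=k(x,y)-c\varphi(x)\varphi(y)$ is nonnegative. We have $\int\varphi u_2'=\lambda\langle u,u_2\rangle_\mu=0$ and $\int\varphi u'=\lambda$. Hence (9) gives
$$\frac{S(x)|u_2'(x)|}{\lambda_2}\le\int k_0(x,y)|u_2'(y)|\,dy,\qquad \int k_0(x,y)u'(x)\,dx=\Big(\frac1\lambda-c\lambda\Big)\varphi(y).$$
Integrate the inequality against $u'$ and cancel $\int\varphi|u_2'|>0$. This shows $1/\lambda_2\le1/\lambda-c\lambda$, so $\lambda_2-\lambda\ge c\lambda^3\gtrsim1$. The nonnegative functions $e^{-t\lambda}$, $1-e^{-t\lambda}$ and $e^{-t\lambda}-e^{-t\lambda_2}$ are thus $\gtrsim1$ for $t\in I$. Integrating them against $\gamma$ proves the claim.

**Part 3.** We use two standard facts for $s>1/2$, see [RS, Chapters 4 and 5]. Multiplication $H^s\times H^t\to H^t$ is bounded for $0\le t\le s$. Composition with a fixed smooth function maps bounded subsets of $H^s$ to bounded subsets.

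By (1), these facts bound in turn $\sigma^{-2}$ in $H^s$, then $b\sigma^{-2}$ in $H^{s-1}$, and then $S$, $1/S$ and $\mu$ in $H^s$. Now $u'=-\lambda S^{-1}\int_0^xu\mu$ gives $\|u\|_{H^{t+1}}\lesssim_s\|u\|_{H^t}$ for $1\le t\le s$. Apply this with $t=1,\dots,\lfloor s\rfloor$ and finally with $t=s$. ∎

### 6.2 Consequences of the mixing property

**Lemma 8.** For a bounded measurable map $\Phi$ from $[0,1]^2$ to a Euclidean space,
$$\mathbb E\Big|\frac1N\sum_{n=1}^N\Phi(Y_{n-1},Y_n)-\mathbb E\Phi(Y_0,Y_1)\Big|^2\lesssim\frac{\mathbb E|\Phi(Y_0,Y_1)|^2}N.$$

*Proof.* By summing over coordinates we may assume that $\Phi$ is real. Let $\xi_n$ be the centred summands, and define $f_i(Y_i)=\mathbb E[\xi_1\mid Y_i]$ for $i=0,1$. Both $f_i$ are centred, and $R$ has norm $\kappa$ on the centred functions in $L^2(\mu)$. For $j\ge1$ the Markov property gives
$$|\mathbb E\xi_1\xi_{j+1}|=|\langle f_1,R^{j-1}f_0\rangle_\mu|\le\kappa^{j-1}\mathbb E\xi_1^2.$$
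Sum the geometric series and use $1-\kappa\gtrsim1$. ∎

*Proof of (7).* By (3) and Lemma 3 we have $\beta\lesssim_sm^{-s}$. The summands of $\hat G$ and $\hat R$ have norm $\lesssim m$, and those of the coefficient vector of $\hat\mu$ have norm $\lesssim\sqrt m$. The two terms of $\zeta$ are errors of means of i.i.d. variables in $[0,1]$. By Lemma 8,
$$\mathbb E\big(\beta+\eta+\zeta+\|\hat\mu-\pi\mu\|\big)^2\lesssim_s m^{-2s}+m^2/N.\tag{10}$$
The vector $\mathbb E\varrho(f)$ consists of the $L^2$-coefficients of $\mu\,(R-\kappa)f$. Bessel's inequality and Lemma 8, applied to (5), give
$$\mathbb E|\varrho(f)|^2\lesssim\|(R-\kappa)f\|^2+\frac mN\|f\|^2.\tag{11}$$
For $f=w$ we have $\|w\|\lesssim1$ and $\|(R-\kappa)w\|=\|(R-\kappa)(w-u)\|\lesssim_sm^{-s-1}$. Thus $m^2\,\mathbb E|\varrho(w)|^2\lesssim_sm^{-2s}+m^3/N$. ∎

### 6.3 Analysis of the eigenpair

The rest of Section 6 is deterministic. Write $\rho=|\varrho(w)|$.

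**Proposition 9.** There is a constant $c>0$ such that, if $Z\le c$, then for a suitable normalization of $\hat u$,
$$\|\hat u-w\|\lesssim\rho,\qquad |\hat\lambda-\lambda|\lesssim\rho+\zeta.$$

*Proof.* We decrease $c$ as needed.

*Step 1: separation.* For $f\in V$,
$$|\hat g(f,f)-\langle f,f\rangle_\mu|+|\hat r(f,f)-\langle f,Rf\rangle_\mu|\le\eta\|f\|^2.$$
Hence $\hat g(f,f)\sim\|f\|^2$ on $V$. The functions in $V$ that are $\mu$-orthogonal to $1$ and $u$ form a subspace of codimension at most two. On it $\langle f,Rf\rangle_\mu\le\kappa_2\langle f,f\rangle_\mu$, and so $\hat r(f,f)\le(\kappa_2+C\eta)\hat g(f,f)$. The min-max principle gives $\hat\kappa_j\le\kappa_2+C\eta$ for $j\ge2$. Since $\hat\kappa_0=1$, Lemma 3 shows that
$$|\hat\kappa_j-\kappa|\gtrsim1\qquad\text{for all }j\ne1.\tag{12}$$

*Step 2: expansion.* Write $w=\sum_ja_je_j$ and put $h=\sum_j(\hat\kappa_j-\kappa)a_je_j$. Then $\hat g(h,h)=(\hat r-\kappa\hat g)(w,h)\le\rho\|h\|\lesssim\rho\,\hat g(h,h)^{1/2}$, so
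$$\sum_j(\hat\kappa_j-\kappa)^2a_j^2=\hat g(h,h)\lesssim\rho^2.\tag{13}$$
By (12), the terms with $j\ne1$ give $\|w-a_1e_1\|\lesssim\rho$. As $\|w\|\ge\|u\|-\beta\gtrsim1$, this forces $|a_1|\gtrsim1$. The term with $j=1$ now gives $|\hat\kappa_1-\kappa|\lesssim\rho$. In particular $\hat\kappa_1$ lies in $(0,1)$, and it is simple by (12). So $\hat\kappa=\hat\kappa_1$, and we may take $\hat u=a_1e_1$.

*Step 3: inversion.* For $0\le y\le\lambda+1$,
$$-\hat{\mathcal L}'(y)=\int te^{-ty}\hat\gamma(dt)\gtrsim\hat\gamma(I)\ge\alpha-\zeta\gtrsim1.$$
Since $\hat{\mathcal L}$ decreases on all of $[0,\infty)$,
$$|\hat\lambda-\lambda|\wedge1\lesssim|\hat{\mathcal L}(\hat\lambda)-\hat{\mathcal L}(\lambda)|\le|\hat\kappa-\kappa|+\zeta\lesssim\rho+\zeta.$$
For small $c$ the left side is less than $1$, so it equals $|\hat\lambda-\lambda|$. ∎

### 6.4 Proof of Theorem 5

It remains to prove (8). The two losses never exceed $D$ and $3D$. So for the volatility we may assume that $Z$ is below a small constant, and for the drift that $mZ$ is. In both cases Proposition 9 applies. Together with (3) and (6), it gives
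$$|\hat\lambda-\lambda|+\|\hat u-u\|_{H^1}+\|\hat\mu-\mu\|\lesssim Z,\qquad \|\hat u-u\|_{H^2}+\|\hat\mu-\mu\|_{H^1}\lesssim mZ.\tag{14}$$
By the Cauchy–Schwarz inequality, also $\|\hat p-p\|_\infty\lesssim Z$.

*Proof for the volatility estimator.* By (2) and Lemma 3, the triples $(p,u',\mu)(x)$ with $x\in K$ lie in a fixed compact subset of $(0,\infty)^3$. The map $(z_1,z_2,z_3)\mapsto\frac{z_1}{z_2z_3}\wedge D$ is Lipschitz on a fixed neighbourhood of this set. Hence, pointwise on $K$,
$$|\hat\sigma_J^2-\sigma^2|\lesssim|\hat p-p|+|\hat u'-u'|+|\hat\mu-\mu|.$$
Indeed, where the right side is below a small constant, this is the Lipschitz bound. Elsewhere it holds because the left side is at most $D$. Using (14) and the embedding $H^1\subset L^\infty$, we obtain
$$\|\hat\sigma_J^2-\sigma^2\|_{L^2(K)}\lesssim Z,\qquad \|\hat\sigma_J^2-\sigma^2\|_{L^\infty(K)}\lesssim mZ.\tag{15}$$

*Proof for the drift estimator.* Now $\|\hat u'-u'\|_\infty\lesssim mZ$ is small, so $\hat u'\gtrsim1$ on $K$. By (2) and (4),
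$$\hat u'(\tilde b_J-b)=(\lambda u-\hat\lambda\hat u)+\tfrac12\hat\sigma_J^2(u''-\hat u'')+\tfrac12(\sigma^2-\hat\sigma_J^2)u''+b(u'-\hat u').$$
Each of the four terms is $\lesssim mZ$ in $L^2(K)$. This follows from (14), (15) and the bounds $0\le\hat\sigma_J^2\le D$ and $\|u''\|+\|b\|\lesssim1$. Thus $\|\tilde b_J-b\|_{L^2(K)}\lesssim mZ$. For small $mZ$ this error is at most $D$, so the cutoff is inactive and $\hat b_J=\tilde b_J$.

This proves (8), and with (7) the theorem follows. ∎

## 7 Proof of the lower bounds

The alternatives and the passage to inverse generators come from [GHR] and [CT]. We compare each alternative with reflected Brownian motion, which avoids a stability result for transition densities. In this section constants may also depend on $s,\gamma,\sigma_0$.

*Step 1: alternatives.* Let $m=\lceil N^{1/(2s+3)}\rceil$ and $S_0=\sigma_0^2/2$, and fix a nonzero $\omega\in C_c^\infty((0,1))$. Let $i$ run over the $M\sim m$ integers with $[i/m,(i+1)/m]\subset K$. For $\epsilon\in\{0,1\}^M$ and a small $\delta>0$, put
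$$\omega_\epsilon(x)=\delta m^{-s-1}\sum_i\epsilon_i\,\omega(mx-i),\qquad \frac1{S_\epsilon}=\frac1{S_0}+\omega_\epsilon',\qquad (\sigma_\epsilon^2,b_\epsilon)=(2S_\epsilon,S_\epsilon').$$
Interpolation between integer orders gives $\|\omega_\epsilon'\|_{H^s}\lesssim\delta$. A geometric series in the algebra $H^s$ then gives $\|S_\epsilon-S_0\|_{H^s}\lesssim\delta$. So all alternatives lie in $\Theta_s$, and by (1) they have $\mu=1$.

The Varshamov–Gilbert lemma [T, Lemma 2.9] provides the word $0$ and $Q\ge2^{M/8}$ further words, with pairwise Hamming distances at least $M/8$. On a cell where two words differ, one alternative equals $S_0$. The other satisfies $|S_\epsilon-S_0|\sim|\omega_\epsilon'|$ and $|S_\epsilon'|\sim|\omega_\epsilon''|$. In $L^2(K)$, the squared volatilities are therefore separated by $\gtrsim\delta m^{-s}$, and the drifts by $\gtrsim\delta m^{1-s}$.

*Step 2: operators.* Let $T_\epsilon=(-L_\epsilon)^{-1}$ on centred functions. Then $S_\epsilon(T_\epsilon h)'=-\int_0^xh$. For centred $f$ and $h$, integration by parts and Fubini's theorem give
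$$\langle f,(T_\epsilon-T_0)h\rangle=\int_0^1\Big(\int_0^zf\Big)\Big(\int_0^zh\Big)\omega_\epsilon'(z)\,dz=-\iint f(x)h(y)\,\omega_\epsilon(x\vee y)\,dx\,dy.$$
Hence the Hilbert–Schmidt norm satisfies $\|T_\epsilon-T_0\|_{HS}\lesssim\delta m^{-s-1}$.

On centred functions $R_\epsilon=\chi(T_\epsilon)$, where $\chi(z)=\mathcal L(1/z)$. If $B$ bounds the density of $\gamma$ on $[0,t_0]$, then
$$0\le\chi'(z)=\int z^{-2}te^{-t/z}\gamma(dt)\le B+1/t_0\qquad(z>0).$$
For eigenvectors $f$ of $T_\epsilon$ and $h$ of $T_0$, with eigenvalues $z$ and $z'$, it follows that
$$|\langle f,(R_\epsilon-R_0)h\rangle|=|\chi(z)-\chi(z')|\,|\langle f,h\rangle|\lesssim|\langle f,(T_\epsilon-T_0)h\rangle|.$$
Summing squares over both eigenbases shows that $R_\epsilon-R_0$ has a kernel $q_\epsilon$ with $\iint q_\epsilon^2\lesssim\delta^2m^{-2s-2}$.

*Step 3: testing.* The transition density of reflected Brownian motion dominates the free Gaussian density. As $\gamma(I)\ge\alpha$, the kernel $r_0$ of $R_0$ is $\gtrsim1$. For the laws $P_\epsilon$ of $(Y_0,\dots,Y_N)$, the chain rule and $\log(1+x)\le x$ give
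$$\mathrm{KL}(P_\epsilon\,\|\,P_0)\le N\iint q_\epsilon^2/r_0\lesssim\delta^2m.$$
For small $\delta$ this is at most $\frac1{10}\log Q$. Under this condition, [T, Theorem 2.5] states that every estimator errs by half the separation, under some alternative, with probability bounded below by an absolute constant. Theorem 6 follows from Step 1. ∎

## 8 Proof for the adaptive estimator

We now mark the level by an index $J$. Let $Z_J'$ be defined by (6) with $\varrho_J(w-u)$ in place of $\varrho_J(w)$. By (8) and linearity of $\varrho_J$,
$$\|\hat\sigma_J^2-\sigma^2\|_{L^2(K)}\le C_1\big(2^J|\varrho_J(u)|+Z_J'\big),$$
where $C_1$ does not depend on $s$. For $2^J\le N$, (10) and (11) give $\mathbb E(Z_J')^2\lesssim_s2^{-2Js}+2^{2J}/N$.

Fix $A\ge1$, and let $J^*$ be the least integer with $2^{J^*(2s+3)}\ge AN/\ell$. It belongs to $\mathcal J_N$ for large $N$. For $\Lambda\ge1$, Markov's inequality gives
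$$\sum_{J\in\mathcal J_N,\,J\ge J^*}\mathbb P(C_1Z_J'>t_J/4)\lesssim_s\sum_{J\ge J^*}\Big(\frac N\ell2^{-J(2s+3)}+\frac{2^{-J}}\ell\Big)\lesssim\frac1A+\frac1\ell.\tag{16}$$

By (5), $2N\varrho_J(u)=M_N+M_N^*$, where
$$M_N=\sum_{n=1}^N\Psi(Y_{n-1})\big(u(Y_n)-\kappa u(Y_{n-1})\big)$$
and $M_N^*$ is the same sum for the reversed sample. By reversibility the two sums have the same law. Since $Ru=\kappa u$, the first is a martingale, and its increments have norm $\lesssim2^{J/2}$.

Pinelis [P, Theorem 3.5] shows that a Hilbert space valued martingale, started at $0$ and with increments of norm at most $B$, satisfies $\mathbb P(|M_N|\ge t)\le2e^{-t^2/(2NB^2)}$. Therefore
$$\mathbb P\big(C_12^J|\varrho_J(u)|>t_J/4\big)\le4e^{-c\Lambda^2\ell}\le4(\log N)^{-2}\tag{17}$$
once $\Lambda^2\ge2/c$, where $c$ does not depend on $s$.

There are $O(\log N)$ levels. Choose first $A$ and then $N$ large. By (16) and (17), with probability greater than $1-\varepsilon/2$,
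$$\|\hat\sigma_J^2-\sigma^2\|_{L^2(K)}\le t_J/2\qquad\text{for all }J\in\mathcal J_N,\ J\ge J^*.$$
On this event $J^*$ satisfies the condition defining $\hat J$, so $\hat J\le J^*$. Consequently
$$\|\hat\sigma_{\hat J}^2-\sigma^2\|_{L^2(K)}\le\|\hat\sigma_{\hat J}^2-\hat\sigma_{J^*}^2\|_{L^2(K)}+\tfrac12t_{J^*}\le\tfrac32t_{J^*}.$$
Since $t_{J^*}^2\le8\Lambda^2A^{3/(2s+3)}(\ell/N)^{2s/(2s+3)}$, Theorem 7 follows. ∎

## References

[C] J. Chorowski. Nonparametric volatility estimation in scalar diffusions: Optimality across observation frequencies. *Bernoulli* 24 (2018), 2934–2990.

[CT] J. Chorowski and M. Trabs. Spectral estimation for diffusions with random sampling times. arXiv:1503.00466 (2015).

[DK] C. Davis and W. M. Kahan. The rotation of eigenvectors by a perturbation. III. *SIAM J. Numer. Anal.* 7 (1970), 1–46.

[GHR] E. Gobet, M. Hoffmann and M. Reiß. Nonparametric estimation of scalar diffusions based on low frequency data. *Ann. Statist.* 32 (2004), 2223–2253.

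[HST] L. P. Hansen, J. A. Scheinkman and N. Touzi. Spectral methods for identifying scalar diffusions. *J. Econometrics* 86 (1998), 1–32.

[L] O. V. Lepski. On a problem of adaptive estimation in Gaussian white noise. *Theory Probab. Appl.* 35 (1990), 454–466.

[LZ] T. J. Lyons and W. Zheng. A crossing estimate for the canonical process on a Dirichlet space and a tightness result. *Astérisque* 157–158 (1988), 249–271.

[P] I. Pinelis. Optimum bounds for the distributions of martingales in Banach spaces. *Ann. Probab.* 22 (1994), 1679–1706.

[RS] T. Runst and W. Sickel. *Sobolev Spaces of Fractional Order, Nemytskij Operators, and Nonlinear Partial Differential Equations.* De Gruyter, 1996.

[Se] J. Serres. Stability of Poincaré constant. arXiv:2105.12607.

[SW] A. Saumard and J. A. Wellner. On the isoperimetric constant, covariance inequalities and $L_p$-Poincaré inequalities in dimension one. arXiv:1711.00668.

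[T] A. B. Tsybakov. *Introduction to Nonparametric Estimation.* Springer, 2009.

[W] R. J. Webber, E. H. Thiede, D. Dow, A. R. Dinner and J. Weare. Error bounds for dynamical spectral estimation. arXiv:2005.02248.
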